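# Minimax Rates for Deep Compositional Regression under Covariate Shifts on Approximate Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hierarchical compositions of $p$-smooth functions of $K$ variables are the standard model for explaining how deep networks avoid the curse of dimensionality. Their effective dimension is $K$, and it remains $K$ under covariate shifts with a light-tailed density ratio. We show that the curse returns when the target lies near a low-dimensional manifold inside a $D$-dimensional source. For $p\ge2$, estimation at a target point from source data has effective dimension $(D+K-1+j)/2$, where $j$ is the number of faces of the source cube containing the point. With target labels, the rate has a phase transition in the distance to the manifold, at a new threshold. For $j\ge1$, our bounds match up to constants if $p>2$, and up to logarithms if $1<p\le2$. At interior points they match up to $n^{o(1)}$ if $p>3$ and the dimension is large enough, and otherwise differ by at most one half in effective dimension. The upper bounds rest on a new reproducing formula for compositions of any fixed depth.

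## 1. Introduction

Under covariate shift, labeled data from a source population are used to predict responses in a target population with the same regression function but a different covariate distribution. The shift is severe when the target concentrates near a low-dimensional set, since no bounded density ratio is then available. Wang, Deb and Mukherjee (2025) found the pointwise minimax rate in this setting for $\beta$-Hölder functions. If the source fills $D$ dimensions and the target lies close to a $d$-dimensional manifold, then $n_P$ source labels are worth $n_P^{(2\beta+d)/(2\beta+D)}$ target labels. For large $D$, even an enormous source sample is worth very little.

One may hope that this is an artifact of the Hölder class, which has no structure to exploit. The usual structured alternative is the hierarchical composition model, in which every component is a $p$-smooth function of only $K$ variables. Its squared $L^2$ error is of order $n^{-2p/(2p+K)}$ up to logarithms, whatever the value of $D$ (Schmidt-Hieber, 2020; Kohler and Langer, 2021). Xu, Xu, Kumar and Wang (2026) show that this exponent survives covariate shift when the density ratio is sub-Gaussian. Does compositional structure still make transfer possible in high dimensions when there is no such density ratio?

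We show that it does not, and we quantify the benefit that remains. The obstruction is simple. A univariate bump of width $\delta$ composed with $|x-x^\star|^2$ is a valid composition, and it is confined to a ball of radius $\sqrt\delta$ in all $D$ directions. The main work is to prove that no composition, however deep, can hide much better than this.

### 1.1 Main contributions

Call $e$ the effective dimension if the squared error from $n$ source labels is $n^{-2p/(2p+e)+o(1)}$.

| Class | Target and loss | Effective dimension |
|---|---|---|
| Hölder (Wang et al., 2025) | near a manifold, pointwise | $D$ |
| Compositional (Xu et al., 2026) | sub-Gaussian density ratio, $L^2$ | $K$ |
| Compositional, $p\ge2$ (this paper) | near a manifold, pointwise | $(D+K-1+j)/2$ |

The conditions for the last row are given in Corollary 1.

1. **Minimax rates.** Let $p\ge2$, $k=K-1+j$ and $b=4p+k$. Let $\rho$ be the distance of the target from its manifold, and put $n_{\rm eff}=n_P^{(b+d)/(b+D)}+n_Q$. Ignoring subpolynomial factors, the minimax risk is
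$$
n_{\rm eff}^{-\frac{4p}{b+d}}\quad\text{if }\rho\lesssim n_{\rm eff}^{-\frac1{b+d}},\qquad\qquad (n_P+n_Q\rho^{d-D})^{-\frac{4p}{b+D}}\quad\text{otherwise.}
$$
For large $D$, composition is therefore worth essentially a doubling of the smoothness. We also treat $1<p<2$.

2. **A reproducing formula.** The value of any composition at a point is recovered, with small bias, by one of polynomially many kernels of small $L^2$ norm (Proposition 1). The index of the right kernel need not be estimated: a min–max of linear statistics attains the upper bound.

3. **Unknown design.** The optimal estimator uses the covariate distributions. Local least squares uses neither the densities nor the manifold, and it attains the same rates with $k$ replaced by a larger constant that does not depend on $d$ or $D$ (Theorem 3).

We do not close the gap at interior points when $p\le3$ or $d$ is small. For integrated loss we prove only a lower bound.

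### 1.2 Related Literature

Minimax theory for singular covariate shifts has concentrated on unstructured smoothness classes. Kpotufe and Martinet (2021), Pathak, Ma and Wainwright (2022) and Zamolodtchikov (2026) treat smoothness at most one. Wang et al. (2025) treat all smoothness levels near a manifold, and our sampling model is a graph version of theirs. The guarantees for deep networks under covariate shift in Xu et al. (2026) and Kengne and Mossa Ockegna (2026) require a density ratio.

Without shift, $L^2$ rates for compositions are due to Horowitz and Mammen (2007), Bauer and Kohler (2019), Schmidt-Hieber (2020) and Kohler and Langer (2021). The closest work on local losses is Juditsky, Lepski and Tsybakov (2009). They study $g\circ G$ in sup norm, with $g$ univariate and $G$ an unstructured function of all $D$ variables, and their estimators cover smoothness up to two. We take from them the idea that a composition is locally close to a ridge function and should be smoothed over thin windows. In our model no component has many variables, the depth is arbitrary, and the smoothness is unrestricted.

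Comparing pairs of kernels to adapt to structure goes back to Goldenshluger and Lepski (2009). Removing a sum of ridge functions by successive directional differences or derivatives is classical (Diaconis and Shahshahani, 1984). Lemma A.2(ii) is a form of the hyperbolic cross of Smolyak (1963). The induction in Lemma A.4 is modeled on the PET induction of Bergelson (1987).

### 1.3 Notation

We write $x=(x',x'')\in\mathbb R^d\times\mathbb R^{D-d}$, $|\cdot|$ for the Euclidean norm, and $\Delta_vg(y)=g(y+v)-g(y)$. The norm $\|u\|_{C^p}$ is the maximum of the sup norms of the derivatives of order less than $p$ and the Hölder constants, with exponent $p-\lceil p\rceil+1$, of those of order $\lceil p\rceil-1$.

The symbols $C$, $c$, $\lesssim$, $\asymp$, $O(\cdot)$ and the word "bounded" refer to constants depending only on the fixed parameters of the model. They never depend on $n_P$, $n_Q$, $\rho$ or the regression function. Statistical statements hold for all sufficiently large $n=n_P+n_Q$.

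## 2. Problem Setup and Main Results

### 2.1 Modeling assumptions

We observe $Y_i=f(X_i)+\xi_i$ for $1\le i\le n$. The first $n_P$ covariates have law $P_X$, the other $n_Q$ have law $Q_X$, and $\xi_i\sim N(0,1)$. All covariates and errors are independent. Either sample may be empty. Put $\mu=n_PP_X+n_QQ_X$.

**Definition 1 (Hierarchical compositions).** Fix $p>1$, $A>0$ and integers $K,D\ge2$, $L\ge1$. Let $\mathcal H_0$ consist of the coordinate functions on $[0,1]^D$, and let
$$
\mathcal H_l=\mathcal H_{l-1}\cup\big\{u(h_1,\dots,h_K):\ h_i\in\mathcal H_{l-1},\ \|u\|_{C^p(\mathbb R^K)}\le A\big\}.
$$
We assume $f\in\mathcal H:=\mathcal H_L$. Such an $f$ is built from at most $J:=K^L$ functions $u$, which we call nodes.

**Assumption 1 (Source, target and test point).** Let $1\le d\le D$.

1. $P_X$ has a density on $[0,1]^D$ that is bounded above and away from zero.
2. $Q_X$ is the law of $(V,\psi(V)+\rho U)$, where $0\le\rho\le1/4$ may depend on $n$. The vectors $V$ and $U$ are independent, with densities bounded above and away from zero on $[0,1]^d$ and $[-1,1]^{D-d}$. The map $\psi:[0,1]^d\to[1/4,3/4]^{D-d}$ has bounded derivatives up to order $\lceil3p\rceil$.
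3. The test point is $x^\star=(v^\star,\psi(v^\star)+\rho u^\star)$, where $\|u^\star\|_\infty\le1/2$ and $v^\star$ is fixed. The first $j\ge0$ coordinates of $v^\star$ are zero and the others lie in $(0,1)$.

Thus $x^\star$ lies on exactly $j$ faces of the cube. When $n_Q=0$ one may always take $d=D$. Define
$$
\mathcal R_n=\inf_{\hat f}\sup_{f\in\mathcal H}\mathbb E\big(\hat f-f(x^\star)\big)^2,\qquad q=\min(p,2),\qquad N(r)=r^D\big\{n_P+n_Q(\rho\vee r)^{d-D}\big\}.
$$
The quantity $N(r)$ is the order of the expected number of covariates within distance $r$ of $x^\star$. For real $k\ge0$, put $b=2qp+k(q-1)$ and let $r_k$ be the solution of
$$
r^{\,b}N(r)=\log n. \tag{1}
$$
Since $nr^D\le N(r)\le n$ for $r\le1$, we have $\log(1/r_k)\asymp\log n$. Let $\kappa_n$ solve $n_P\kappa^{b+D}+n_Q\kappa^{b+d}=\log n$. Then
$$
r_k^{2qp}\asymp
\begin{cases}
\Big\{\big(\tfrac{n_P}{\log n}\big)^{\frac{b+d}{b+D}}+\tfrac{n_Q}{\log n}\Big\}^{-\frac{2qp}{b+d}},&\rho\le\kappa_n,\\[2mm]
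\Big\{\tfrac{n_P+n_Q\rho^{d-D}}{\log n}\Big\}^{-\frac{2qp}{b+D}},&\rho>\kappa_n .
\end{cases} \tag{2}
$$

### 2.2 A min–max kernel estimator

For a small radius $r$, put
$$
\delta=r^q,\qquad\lambda=r/\delta .
$$
Let $\mathsf L$ be a sufficiently large constant if $p>2$, and a sufficiently large power of $\log(1/r)$ if $p\le2$. For $\chi\in[0,1]$ and $r\le R\le\sqrt r$, define a chart and its domain by
$$
\Phi(y)=\big(v^\star+y',\ \psi(v^\star+y')+\rho u^\star+\chi y''\big),\qquad Z(R)=[0,\tfrac R2]^j\times[-\tfrac R2,\tfrac R2]^{d-j}\times[-\tfrac r2,\tfrac r2]^{D-d}.
$$
Note that $\Phi(0)=x^\star$. We call $k$ *admissible* in either of two cases:

- **(a)** $k=K+(j-1)_+$;
- **(b)** $j=0$, $p>3$, $d-K>3p/(p-3)$, and $k=K-1+\alpha$ for a fixed $\alpha>0$.

**Proposition 1 (Reproducing formula).** *Let $k$ be admissible and $r$ sufficiently small. There are a radius $R\in[r,\sqrt r]$, equal to $r$ in case (a), a set $\Theta$ with at most $r^{-C}$ elements, and functions $\mathcal K_{\theta,\theta'}$ on $Z(R)$, for $\theta,\theta'\in\Theta$, such that*
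$$
\|\mathcal K_{\theta,\theta'}\|_1\le\mathsf L,\qquad\|\mathcal K_{\theta,\theta'}\|_\infty\le\mathsf L\lambda^kr^{-D}.
$$
*Every $f\in\mathcal H$ has an index $\theta_f\in\Theta$ for which*
$$
\Big|f(x^\star)-\int\mathcal K_{\theta,\theta'}\,(f\circ\Phi)\Big|\le\mathsf L\,\delta^p\qquad\text{whenever }\theta=\theta_f\text{ or }\theta'=\theta_f .
$$

Local polynomial smoothing needs bandwidth $\delta$ to reach bias $\delta^p$, so its kernel has height $\delta^{-D}=\lambda^Dr^{-D}$. The proposition replaces $\lambda^D$ by $\lambda^k$.

Take $\chi=1$ if $n_P\ge n_Q(\rho\vee r)^{d-D}$, and $\chi=\rho/(\rho\vee r)$ otherwise. In the first case $\Phi$ preserves volume. In the second, $\Phi$ corresponds to $V=v^\star+y'$ and $U=u^\star+y''/(\rho\vee r)$. In both cases, Assumption 1 gives the following bound on the image of Lebesgue measure:
$$
\Phi_\#\big(\mathrm{Leb}|_{Z(R)}\big)\le\frac{Cr^D}{N(r)}\,\mu. \tag{3}
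$$
Let $w_{\theta,\theta'}$ be the density of the signed measure $\Phi_\#(\mathcal K_{\theta,\theta'}\,dy)$ with respect to $\mu$. Our estimator is
$$
\hat f=\min_{\theta\in\Theta}\ \max_{\theta'\in\Theta}\ \sum_{i=1}^nw_{\theta,\theta'}(X_i)\,Y_i. \tag{4}
$$

### 2.3 Upper and Lower bounds

**Theorem 1 (Upper bound).** *Suppose Assumption 1 holds and $k$ is admissible. The estimator (4) with $r=r_k$ satisfies*
$$
\sup_{f\in\mathcal H}\mathbb E\big(\hat f-f(x^\star)\big)^2\lesssim\mathsf L^2\,r_k^{2qp}.
$$

**Theorem 2 (Lower bound).** *Suppose Assumption 1 holds, $L\ge1+\lceil\log_KD\rceil$ and $K+j\le d$. Then*
$$
\mathcal R_n\gtrsim r_{K-1+j}^{2qp},
$$
*even for estimators that know $P_X$ and $Q_X$.*

By (1), $r_{k+\alpha}\le n^{C\alpha}r_k$. The two theorems therefore give the following.

**Corollary 1 (Minimax rates).** *Under the conditions of Theorem 2, let $k=K-1+j$.*

1. *If $j\ge1$, then $\mathcal R_n\asymp r_k^{2qp}$ for $p>2$. The same holds up to a power of $\log n$ for $1<p\le2$.*
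2. *If $j=0$, $p>3$ and $d-K>3p/(p-3)$, then $\mathcal R_n=r_k^{4p}\,n^{o(1)}$.*
3. *If $j=0$, then in all cases $r_{K-1}^{2qp}\lesssim\mathcal R_n\lesssim\mathsf L^2r_K^{2qp}$.*

For example, let $n_Q=0$, $p>2$ and $j=1$. Then $\mathcal R_n\asymp(\log n/n)^{4p/(4p+D+K)}$, so the effective dimension is the average of $D$ and $K$.

**Remark 1 (The phase transition).** Take $n_P=0$ and $p\ge2$. Up to logarithms, the transition in (2) occurs at $\rho=n_Q^{-1/(4p+k+d)}$. For $p$-Hölder functions it occurs at the smaller value $n_Q^{-1/(2p+d)}$. Compositional functions thus tolerate a thicker neighborhood of the manifold before the rate deteriorates.

**Remark 2 (Integrated loss).** The curse is not special to pointwise loss. Under the conditions of Theorem 2 with $j=0$, $\rho=0$, $n_Q=0$ and $p\ge2$, Appendix B shows that the minimax squared $L^2(Q_X)$ risk is at least of order
$$
n_P^{-(4p+K-1+d)/(4p+K-1+D)}.
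$$
For a target of fixed dimension, the exponent tends to zero as $D$ grows.

**Remark 3 (A deterministic transfer inequality).** Let $p>2$ and $d=D$, and let $k$ be admissible. For $f,g\in\mathcal H$, apply Proposition 1 with the pair $(\theta_f,\theta_g)$. The Cauchy–Schwarz inequality gives $|f-g|(x^\star)\lesssim r^{2p}+r^{-(D+k)/2}\|f-g\|_{L^2}$. Optimizing over $r$ yields
$$
|f(x^\star)-g(x^\star)|\lesssim\|f-g\|_{L^2([0,1]^D)}^{4p/(4p+D+k)} .
$$
This converts any source guarantee for an $\mathcal H$-valued estimator into a guarantee at the target point.

### 2.4 Estimation with an unknown design

Let $k=K+(j-1)_+$, $\tilde k=k+K+Kk/(2p)$ and $r=r_{\tilde k}$. Let $\mathbb B=\{x\in[0,1]^D:\|x-x^\star\|_\infty\le r\}$. Let $\mathcal N\subset\mathcal H$ be a smallest set that approximates every member of $\mathcal H$ within $\delta^p\lambda^{-k/2}$, uniformly on $\mathbb B$. Define
$$
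\hat g\in\arg\min_{g\in\mathcal N}\sum_{i:\,X_i\in\mathbb B}\big(Y_i-g(X_i)\big)^2 .
$$
This estimator depends on the covariate distributions only through the radius $r$.

**Theorem 3.** *Under Assumption 1, $\sup_{f\in\mathcal H}\mathbb E\big(\hat g(x^\star)-f(x^\star)\big)^2\lesssim\mathsf L^2\,r_{\tilde k}^{2qp}$.*

For $p\ge2$, the effective dimension attained from source data is $(D+\tilde k)/2$. The leading term $D/2$ is therefore achievable without knowing the design.

## Appendix A. Proofs of Main results

### A.1 Auxiliary lemmas

The lemmas of this subsection are proved in Appendix D.

Call a polynomial map *tame* if its degree and coefficients are bounded. Fix $R\in[r,\sqrt r]$. For $\beta\in\{p-1,p\}$, a *ridge of order $\beta$* on a set is a function
$$
g(y)=w(y)\,\varphi(\Pi(y)),\qquad|g|\lesssim R^\beta .
$$
Here $w$ is a tame polynomial and $\Pi:\mathbb R^D\to\mathbb R^K$ is a tame map, called the *feature* of $g$. The function $\varphi$ has bounded $C^\beta$ norm on a bounded ball containing the values of $\Pi$ on the set.

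A ridge of order $p$ is also a ridge of order $p-1$. A *double ridge* is a product of ridges of orders $p-1$ and $p$. Composing with an affine map with bounded coefficients turns ridges into ridges without increasing any degree.

**Lemma A.1 (Local structure).** *Every $f\in\mathcal H$ has a list of at most $J$ tame features such that, on $Z(R)$,*
$$
f\circ\Phi=\pi+\Sigma_1+\Sigma_2+O\big(R^{p+q(p-1)}\big).
$$
*Here $\pi$ is a tame polynomial, $\Sigma_1$ is a sum of boundedly many ridges of order $p$, and $\Sigma_2$ is a sum of boundedly many double ridges. All their features belong to the list.*

Fix an integer $\nu$ that is large compared with $p$ and the degrees in Lemma A.1. Let $\zeta=(p-1)/p$. For $\ell\ge1$, put $a_l=\zeta^l$ for $0\le l<\ell$, and $a_\ell=0$. For tame maps $\Pi,\Pi'$ and numbers $\Lambda\in[1,\lambda]$, $\eta\in(0,1]$, define
$$
W_l(\Pi,\Pi')=\big\{v\in\eta Z(r):\ |\nabla\Pi(0)v|\le r\Lambda^{a_l-1},\ \ |\nabla\Pi'(0)v|\le r\Lambda^{-a_l}\big\}.
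$$

**Lemma A.2 (Differences of ridges).**

*(i) Let $g$ be a ridge of order $\beta$ and let $\gamma(t)$ be a polynomial curve of degree at most two. Suppose that $\gamma(0),\dots,\gamma(m)$ lie in the domain of $g$, where $\nu\le m\le2\nu$, and that the feature of $g$ varies by at most $\tau$ over these points. Then the $m$-th difference of $g\circ\gamma$ at $0$ is $O(\tau^\beta)$.*

*(ii) Let $g,g'$ be ridges of orders $p-1,p$ on $\frac12Z(r)$, with features within $O(\delta)$ of $\Pi,\Pi'$. If $v_l\in W_l(\Pi,\Pi')$ for $0\le l\le\ell$, then*
$$
\big|\Delta_{v_0}^{2\nu}\cdots\Delta_{v_\ell}^{2\nu}(gg')\big|\le C^{\ell}\,R^p\,r^{p-1}\,\Lambda^{-(p-1)(1-\zeta^{\ell-1})}
$$
*wherever all the points involved lie in $\frac12Z(r)$.*

**Lemma A.3 (Volumes).**

*(i) Take boundedly many linear functionals with norms $O(t_i)$, where $t_i\ge1$. The set of $z\in[-1,1]^D$ on which all of them have absolute value at most one has volume $\gtrsim1/\prod_it_i$.*

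*(ii) The set $W_l(\Pi,\Pi')$ has volume $\gtrsim(\eta r)^D\Lambda^{-K}\lambda^{-(j-1)_+}$.*

A *step* is a family $(T_t)_{t=0}^{2\nu}$ of affine maps with $T_0=\mathrm{id}$, whose coefficients are polynomials in $t$ of degree at most two. It acts on functions by
$$
G\mapsto\sum_{t=0}^{2\nu}(-1)^t\binom{2\nu}{t}\,G\circ T_t .
$$
We call the functions $G\circ T_t$, and their own images under later steps, *descendants* of $G$. The *straight step* $T_t(y)=y+tv$ acts as $\Delta_v^{2\nu}$.

Steps will be drawn at random, one after another. A step has *spread* $\omega$ if, given the earlier steps, $T_t(0)$ has a Lebesgue density at most $1/\omega$ for each $t\ne0$.

**Lemma A.4 (Curved steps).** *In case (b), let $s=d-K$ and $R=r^{1-1/s}$. For each list $\mathcal P$ of $2J$ tame features there is a random sequence of boundedly many steps with the following properties.*

*(i) Each step has spread $\gtrsim r^D\lambda^{-(K-1)}$. Every composition $T=T^1_{t_1}\circ\dots\circ T^i_{t_i}$ has linear part $I+o(1)$ and maps $\frac12Z(r)$ into $Z(R)$.*

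*(ii) Let $g$ be a ridge of order $p$ on $Z(R)$ whose feature is within $O(\delta)$ of some $\Pi\in\mathcal P$. On $\frac12Z(r)$, the steps turn $g$ into $O(\delta^p)$ plus a combination, with bounded coefficients, of descendants $g\circ T$ for which the $K$-th singular value of $\nabla(\Pi\circ T)(0)$ is $O(r\lambda^\alpha)$.*

### A.2 Proof of Proposition 1

Let $\Theta$ consist of all lists of $J$ polynomial maps that obey the bounds of Lemma A.1 and have coefficients in $\delta\mathbb Z$. Then $|\Theta|\le r^{-C}$. Let $\theta_f$ be the list of features of $f$, padded with zeros and with coefficients rounded toward zero.

Given $(\theta,\theta')$, let $\mathcal P$ be the concatenated list. We construct $S$ steps, depending only on $\mathcal P$ and $r$, that turn $G=f\circ\Phi$ into a function of size $O(C^S\delta^p)$ at the origin whenever $\theta_f\in\{\theta,\theta'\}$.

Two facts are used throughout. A step multiplies any uniform bound by at most $4^\nu$. Also, any step annihilates $\pi$ and its descendants, because $\nu$ is large. For straight steps we take $\eta\asymp1/S$ small enough that all partial sums $\sum_it_iv_i$ lie in $\frac12Z(r)$.

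**Case (a).** Take $R=r$ and $\Lambda=\lambda$. For every ordered pair $\Pi,\Pi'\in\mathcal P$ and every $0\le l\le\ell$, perform a straight step with $v$ uniform on $W_l(\Pi,\Pi')$. Thus $S=4J^2(\ell+1)$. By Lemma A.3, each step has spread $\gtrsim\eta^Dr^D\lambda^{-k}$.

The remainder in Lemma A.1 is $O(\delta^p)$, since $p+q(p-1)\ge qp$.

Consider a ridge of order $p$ whose feature rounds to $\Pi$. Along the step drawn from $W_0(\Pi,\Pi)$, its feature varies by $O(r/\lambda+r^2+\delta)=O(\delta)$. Lemma A.2(i) reduces the ridge to $O(\delta^p)$.

By Lemma A.2(ii), a double ridge is reduced to at most
$$
C^\ell r^{2p-1}\lambda^{-(p-1)(1-\zeta^{\ell-1})}.
$$
If $p>2$, then $\lambda=1/r$, and a fixed $\ell$ with $(p-1)(1-\zeta^{\ell-1})\ge1$ makes this $O(\delta^p)$. If $p\le2$, then $r^{2p-1}\lambda^{-(p-1)}=r^{p^2}=\delta^p$. We then take the least $\ell$ with $\zeta^{\ell-1}\log\lambda\le1$, so that $S=O(\log\log(1/r))$. In both situations $C^S\eta^{-D}\le\mathsf L$.

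**Case (b).** Now $\delta=r^2$ and $\lambda=1/r$. Take $s$ and $R$ as in Lemma A.4. The condition $s>3p/(p-3)$ implies
$$
(3p-2)\Big(1-\frac1s\Big)\ge2p,\qquad(p-1)\frac{K-1}K\ge\frac{p-1}2>1+\frac ps. \tag{5}
$$
By the first inequality, the remainder in Lemma A.1 is $O(\delta^p)$. Perform the steps of Lemma A.4, followed by two groups of straight steps.

The first group has one step for each $\Pi\circ T$ satisfying the singular value bound in Lemma A.4(ii). Its vector is uniform on
$$
\{v\in\eta Z(r):|\nabla(\Pi\circ T)(0)v|\le\delta\}.
$$
Lemma A.3(i), applied in the singular directions, gives spread $\gtrsim r^D\lambda^{-(K-1)-\alpha}$. By Lemma A.2(i), these steps reduce all remaining descendants of $\Sigma_1$ to $O(\delta^p)$.

For the second group, take $\Lambda=\lambda^{(K-1)/K}$. For every composition $T$ of the curved steps, every $\Pi,\Pi'\in\mathcal P$ and every $l\le\ell$, draw a step from $W_l(\Pi\circ T,\Pi'\circ T)$. Each has spread $\gtrsim r^D\lambda^{-(K-1)}$. By (5), we may fix $\ell$ so that
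$$
(p-1)\frac{K-1}K\,(1-\zeta^{\ell-1})\ge1+\frac ps .
$$
Lemma A.2(ii) then bounds each descendant of a double ridge by $O(R^pr^{p-1}r^{1+p/s})=O(\delta^p)$. The total number of steps is bounded.

**The kernel.** In either case, the result of all the steps, evaluated at the origin, is
$$
G(0)+\sum_{t\ne0}c_t\,G\big(T^1_{t_1}\circ\dots\circ T^S_{t_S}(0)\big),\qquad\sum_t|c_t|\le4^{\nu S}.
$$
Group the terms by the last index $i$ with $t_i\ne0$, and condition on the first $i-1$ steps. These determine whether an $i$-th step is taken, and their composition has determinant $1+o(1)$. The evaluation point therefore has conditional density $O(\eta^{-D}\lambda^kr^{-D})$, and it lies in $Z(R)$.

The expectation of the sum over $t\neq0$ is thus $-\int\mathcal K_{\theta,\theta'}G$, for a function $\mathcal K_{\theta,\theta'}$ that does not depend on $f$ and has the stated norms. Since $G(0)=f(x^\star)$, the proposition follows. ∎

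### A.3 Proof of Theorem 1

Equation (1) can be written as $\lambda^k/N(r)=\delta^{2p}/\log n$. By (3) and Proposition 1, each $w=w_{\theta,\theta'}$ satisfies
$$
\|w\|_\infty\lesssim\frac{\mathsf L\delta^{2p}}{\log n},\qquad\int w^2\,d\mu\le\|w\|_\infty\int|w|\,d\mu\lesssim\frac{\mathsf L^2\delta^{2p}}{\log n}.
$$
The statistic $\hat f_{\theta,\theta'}=\sum_iw(X_i)Y_i$ has mean $\int\mathcal K_{\theta,\theta'}(f\circ\Phi)$. Since $f$ is bounded, for $|t|\,\|w\|_\infty\le1$ we have
$$
\mathbb Ee^{tw(X_i)Y_i}=\mathbb Ee^{twf+t^2w^2/2}\le\exp\big(t\,\mathbb E[wf]+Ct^2\,\mathbb E[w^2]\big),
$$
where $w$ and $f$ are evaluated at $X_i$.

Take $|t|=\log n/(\mathsf L\delta^p)$, which is allowed for large $n$, and let $\Xi=\max_{\theta,\theta'}|\hat f_{\theta,\theta'}-\mathbb E\hat f_{\theta,\theta'}|$. There are at most $n^C$ pairs, so $\mathbb Ee^{|t|\Xi}\le n^{C}$. Hence $\mathbb E\,\Xi^2\lesssim\mathsf L^2\delta^{2p}$.

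Finally,
$$
\min_\theta\hat f_{\theta,\theta_f}\le\hat f\le\max_{\theta'}\hat f_{\theta_f,\theta'} .
$$
Both bounds are within $\mathsf L\delta^p+\Xi$ of $f(x^\star)$, and $\delta^{2p}=r_k^{2qp}$. ∎

## Appendix B. Proof of Theorem 2

Let $k=K-1+j$, $r=r_k$ and $y=x-x^\star$. The function
$$
h(x)=\sum_{i\le j}x_i+\sum_{i>j}|y_i|^q
$$
is nonnegative on the cube and vanishes at $x^\star$. Let $\Omega:\mathbb R^K\to[0,1]$ be smooth and supported in $[-1,1]^K$, with $\Omega(0)=1$. For $t\in\mathcal T=\lambda^{-1/2}\mathbb Z\cap[0,1]$ and a small constant $\gamma>0$, set
$$
F_t(x)=\gamma\delta^p\,\Omega\Big(\frac{y_{j+1}+t\,y_{j+K}}\delta,\ \frac{y_{j+2}}\delta,\dots,\frac{y_{j+K-1}}\delta,\ \frac{h(x)}\delta\Big).
$$
For $K=2$, only the first and last arguments are present.

**Membership in $\mathcal H$.** The map $z\mapsto|z|^q$ is locally $C^p$. A $K$-ary tree of sums of depth $\lceil\log_KD\rceil$ therefore computes $ch$ for a small constant $c$, each node being scaled down and cut off outside the range of its inputs. Small multiples of the affine arguments belong to $\mathcal H_1$. The outer node has $C^p$ norm $O(\gamma)$. Thus $F_t\in\mathcal H$ for small $\gamma$. Also $0\in\mathcal H$ and $F_t(x^\star)=\gamma\delta^p$.

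**Mass of the supports.** For measurable $E\subset\mathbb R^d$, conditioning on $V$ gives
$$
\mu\{x'\in E,\ \|y''\|_\infty\le r\}\lesssim\mathrm{Leb}(E)\,r^{-d}N(r). \tag{6}
$$
On the support of $F_t$ we have $x_i\le\delta$ for $i\le j$, and $|y_i|\le r$ for $i>j$. There are also $K-1$ further constraints of width $2\delta$ on the first $d$ coordinates. So we may take $\mathrm{Leb}(E)\lesssim r^d\lambda^{-k}$, and (1) yields
$$
\int F_t^2\,d\mu\lesssim\gamma^2\delta^{2p}\lambda^{-k}N(r)=\gamma^2\log n .
$$
If $t\ne t'$, then on the intersection of the supports $|y_{j+K}|\le2\delta/|t-t'|\le2r\lambda^{-1/2}$. Therefore
$$
\int F_tF_{t'}\,d\mu\lesssim\gamma^2\lambda^{-1/2}\log n\to0 .
$$

**Testing.** Let $\mathbb P_0$ be the law of the data under $f=0$, and let $\bar{\mathbb P}$ be the average of the laws under $F_t$. Using $e^z\le1+2z$ on $[0,1]$,
$$
1+\chi^2(\bar{\mathbb P},\mathbb P_0)=\frac1{|\mathcal T|^2}\sum_{t,t'}\prod_{i=1}^n\mathbb Ee^{F_t(X_i)F_{t'}(X_i)}\le\frac{n^{C\gamma^2}}{|\mathcal T|}+1+o(1).
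$$
Since $|\mathcal T|\ge\lambda^{1/2}\ge n^c$, the divergence tends to zero for small $\gamma$. An estimator with error below $\gamma\delta^p/2$ distinguishes the two laws. Hence $\mathcal R_n\gtrsim\delta^{2p}$. ∎

**Proof of Remark 2.** Use only $F_0$, with $r=n_P^{-1/(b+D)}$ and $b=4p+K-1$. Then $\int F_0^2\,d\mu\lesssim\gamma^2$, so $0$ and $F_0$ are at bounded Kullback–Leibler divergence.

On the manifold, $|y''|\lesssim|y'|$. Hence $F_0\gtrsim\delta^p$ when $|y'|\le cr$ and $|y_i|\le c\delta$ for $i<K$. It follows that $\|F_0\|^2_{L^2(Q_X)}\gtrsim\delta^{2p}r^d\lambda^{-(K-1)}=r^{b+d}$. Le Cam's two-point bound gives the claim. ∎

## Appendix C. Proof of Theorem 3

Write $\epsilon=\delta^p\lambda^{-k/2}$, $N=N(r)$ and $\|F\|_{\mathbb B}^2=\int_{\mathbb B}F^2\,d\mu$. By (6), $\mu(\mathbb B)\lesssim N$.

**Entropy.** All nodes are Lipschitz. On $\mathbb B$, the input of each node stays in a cube of side $O(r)$, whose location can be specified with $O(\log n)$ bits. After rescaling this cube, the node is a polynomial with bounded coefficients plus $r^p$ times a function of bounded $C^p$ norm.

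A $C^p$ ball on a $K$-dimensional cube has sup-norm $z$-entropy $O(z^{-K/p})$ (Kolmogorov and Tikhomirov, 1959). Errors grow by a bounded factor through the tree, and there are boundedly many trees. Hence
$$
\log|\mathcal N|\lesssim(r^p/\epsilon)^{K/p}+\log n=\lambda^{K+Kk/(2p)}+\log n .
$$

**Least squares.** Let
$$
\mathcal D(g)=\sum_{X_i\in\mathbb B}\big\{(Y_i-g(X_i))^2-(Y_i-f(X_i))^2\big\}.
$$
Integrating out the noise, and using that $g-f$ is bounded, gives $\mathbb Ee^{-\mathcal D(g)/4}\le e^{-c\|g-f\|_{\mathbb B}^2}$. Summing over $\mathcal N$ and applying Jensen's inequality, we obtain
$$
c\,\mathbb E\|\hat g-f\|_{\mathbb B}^2\le\log|\mathcal N|+\tfrac14\mathbb E\mathcal D(\hat g)\lesssim\log|\mathcal N|+\epsilon^2N .
$$
The last step compares $\hat g$ with a member of $\mathcal N$ within $\epsilon$ of $f$.

**Passing to the test point.** Apply case (a) of Proposition 1 at radius $cr$, with $c$ small enough that the image of the chart lies in $\mathbb B$. Use the pair $(\theta_f,\theta_{\hat g})$. By (3) and the Cauchy–Schwarz inequality,
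$$
|\hat g(x^\star)-f(x^\star)|^2\lesssim\mathsf L^2\big(\delta^{2p}+\lambda^kN^{-1}\|\hat g-f\|_{\mathbb B}^2\big).
$$
The expectation is $O\big(\mathsf L^2(\delta^{2p}+\lambda^{\tilde k}\log n/N)\big)$. By (1), this is $O(\mathsf L^2\delta^{2p})$. ∎

## Appendix D. Proofs of Lemmas from Appendix A

### Proof of Lemma A.1

Put $\omega=p+q(p-1)$, so that $2p-1\le\omega\le3p-2$. We use induction on the depth. For coordinate functions, the claim follows from Taylor's formula for $\psi$.

Let $f=u(h_1,\dots,h_K)$. By induction, the vector $H=(h_i\circ\Phi)_{i\le K}$ satisfies
$$
H=\Pi+\Sigma_1+\Sigma_2+O(R^\omega),\qquad\Sigma_1=O(R^p),\quad\Sigma_2=O(R^{2p-1}),
$$
where $\Pi$ is tame. Add $\Pi$ to the list of features.

Let $\bar u$ be the Taylor polynomial of $u$ at $\Pi(0)$ of degree $\lceil p\rceil-1$, and let $\varphi=u-\bar u$. Within distance $O(R)$ of $\Pi(0)$, the derivatives of $\varphi$ of order $i<p$ are $O(R^{p-i})$. So $\varphi(\Pi)$ is a ridge of order $p$, and the entries of $\nabla\varphi(\Pi)$ are ridges of order $p-1$.

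Taylor's formula gives
$$
\bar u(H)=\bar u(\Pi)+\nabla\bar u(\Pi)^\top(\Sigma_1+\Sigma_2)+\tfrac12\Sigma_1^\top\nabla^2\bar u(\Pi)\Sigma_1+O(R^\omega),
$$
$$
\varphi(H)=\varphi(\Pi)+\nabla\varphi(\Pi)^\top\Sigma_1+O(R^\omega).
$$
In the first line, the omitted higher-order terms are $O(R^{3p-1})$. In the second, $\nabla\varphi(\Pi)^\top\Sigma_2=O(R^{3p-2})$. The remainder after the linear term is $O(R^{p^2})$ if $p\le2$, and $O(R^{p-2}R^{2p})$ if $p>2$.

The function $\bar u(\Pi)$ and the entries of $\nabla\bar u(\Pi)$ and $\nabla^2\bar u(\Pi)$ are tame polynomials. Every displayed term therefore has one of the required forms. ∎

### Proof of Lemma A.2

(i) Write $g=w\,\varphi(\Pi)$, and expand $\varphi$ at $\Pi(\gamma(0))$ to degree $\lceil\beta\rceil-1$. At the points in question, $g(\gamma(t))$ then equals a polynomial in $t$ of degree less than $\nu$, plus $O(\tau^\beta)$. The difference annihilates the polynomial.

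(ii) Along $v_l$, the features of $g$ and $g'$ vary by $O(r\Lambda^{a_l-1})$ and $O(r\Lambda^{-a_l})$ respectively. This uses $r^2\le\delta\le r/\Lambda$. Apply the Leibniz rule
$$
\Delta_v^{2\nu}(gg')(y)=\sum_i\binom{2\nu}i\,\Delta_v^ig(y)\,\Delta_v^{2\nu-i}g'(y+iv)
$$
to each $v_l$. In every resulting product, and for every $l$, at least one factor receives $\nu$ or more differences along $v_l$. Differences commute, so part (i) bounds that factor, and the other differences cost a factor $C^\ell$. There are three cases.

- The factor $g$ receives $\nu$ differences along no $v_l$. Then $g'$ receives them along $v_0$, and the product is at most $C^\ell R^{p-1}(r/\Lambda)^p$.
- The factor $g$ receives them along $v_\ell$. Then the product is at most $C^\ell(r/\Lambda)^{p-1}R^p$.
- The largest index along which $g$ receives them is $l<\ell$. Then $g'$ receives them along $v_{l+1}$, and the product is at most $C^\ell r^{2p-1}\Lambda^{-(p-1)(1-a_l)-pa_{l+1}}$.

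In the third case, the exponent $(p-1)(1-a_l)+pa_{l+1}$ equals $p-1$ for $l\le\ell-2$. It equals $(p-1)(1-\zeta^{\ell-1})$ for $l=\ell-1$. Since $r\le R$, each case gives the stated bound. ∎

### Proof of Lemma A.3

(i) Partition $[-\frac12,\frac12]^D$ according to the integer parts of the functionals. There are $O(\prod_it_i)$ cells. Translate the largest cell so that it contains the origin. The translate lies in the required set.

(ii) Consider the vectors $v$ with $\|v\|_\infty\le\eta r/4$ that satisfy both constraints with half the stated bounds, and also satisfy $|v_i|\le c\eta\delta$ for $2\le i\le j$. By (i), this symmetric set has the claimed volume.

If $j\ge1$, keep the half on which $v_1\ge0$, and add $c\eta\delta$ to coordinates $2,\dots,j$. For small $c$, this changes $\nabla\Pi(0)v$ and $\nabla\Pi'(0)v$ by at most $\delta/2$. The resulting set lies in $W_l$. ∎

### Proof of Lemma A.4

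Here $\delta=r^2$, $\lambda=1/r$ and $s\ge4$. Define
$$
M_1=r^{-1/s},\qquad M_{i+1}=M_i^{4/(s+1)},\qquad R_i=rM_i .
$$
Then $R_1=R$ and the $M_i$ decrease. Fix $i_*$ with $M_{i_*}^4\le\lambda^\alpha$. We perform the steps in levels $i=1,\dots,i_*$.

At level $i$ we use the coordinates $z=E_i^{-1}y$, where $E_i=\mathrm{diag}(R_iI_d,\,rI_{D-d})$. In these coordinates $Z(R_i)=[-\frac12,\frac12]^D$. On bounded sets of $z$, a tame feature has the form
$$
\Pi(z)=\Pi(0)+Bz+\Gamma(z,z)+O(R_i^3),\qquad B=O(R_i),\quad\Gamma=O(R_i^2),
$$
with $\Gamma$ symmetric and bilinear. Let $\sigma$ be the $K$-th singular value of $B$.

We maintain a bounded list of *surviving* features, initially $\mathcal P$. At the start of level $i$, each will satisfy
$$
\sigma\lesssim\delta M_i^{s+1}. \tag{7}
$$
This holds for $i=1$, because $\delta M_1^{s+1}=R_1$. Call a surviving feature *active* if $\sigma\ge\delta M_i^4$, and put $\varepsilon=M_i^{-2}$.

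**Step 1: maps that preserve an active feature.** Let $\Pi$ be active, and let $B^+$ be the pseudoinverse of $B$. For $v$ in
$$
W=\{v\in[-\eta,\eta]^D:|Bv|\le\delta\},
$$
define
$$
H_t(z)=z+tv-B^+\big\{2t\,\Gamma(z,v)+t^2\,\Gamma(v,v)\big\}.
$$
The correction term is $O(R_i^2/\sigma)=O(\varepsilon)$. Substituting into the expansion of $\Pi$ gives, for bounded $z$ and $t$,
$$
\Pi(H_tz)=\Pi(z)+tBv+O(\varepsilon R_i^2+R_i^3)=\Pi(z)+O(\delta). \tag{8}
$$
Here we used $\varepsilon R_i^2=\delta$ and $M_i^3\le1/r$.

For $m\ge0$, let $\mathcal G_m$ denote the affine maps $z\mapsto z+a+Fz$ with $a=O(\varepsilon^m)$ and $F=O(\varepsilon^{m+1})$. Only boundedly many operations will be performed, so the implied constants may grow at each one. With this convention, $\mathcal G_m$ is closed under products and inverses, and $H_t\in\mathcal G_0$.

Conjugation by a member of $\mathcal G_0$ changes $a$ by $O(\varepsilon^{m+1})$ and $F$ by $O(\varepsilon^{m+2})$. Thus
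$$
T^{-1}\gamma T\in\gamma\,\mathcal G_{m+1}\qquad\text{for }\gamma\in\mathcal G_m,\ T\in\mathcal G_0. \tag{9}
$$

**Step 2: removing the descendants of an active feature.** Say that a descendant of $\Pi$ has *type* $\tau\in\mathcal G_0$ if it equals $\Pi\circ\tau+O(\delta)$ on bounded sets. The step *based at* $\tau$ is $T_t=\tau^{-1}H_t\tau$, with a fresh vector $v$ uniform on $W$. It has two properties.

- It *removes* every descendant of type $\tau$. By (8), such a feature varies by $O(\delta)$ along $t\mapsto T_t(z)$. Lemma A.2(i) then reduces the corresponding ridges to $O(\delta^p)$, and they remain so under later steps.
- It replaces a descendant of type $\tau\gamma$, where $\gamma\in\mathcal G_m$, by descendants with types in $\tau\gamma\,\mathcal G_{m+1}$. This follows from the identity $\tau\gamma T_t=H_t\tau\,(T_t^{-1}\gamma T_t)$, together with (8) and (9).

We claim that any bounded family of descendants with types in one coset $\tau\mathcal G_m$ can be removed by boundedly many steps, all based at members of that coset.

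We argue by downward induction on $m$. Since $\varepsilon$ is a fixed positive power of $r$, there is a bounded $m$ with $\varepsilon^m\le\delta$. For that $m$, all members of the family have type $\tau$, and one step suffices.

Suppose the claim holds for $m+1$, and let the types be $\tau_1,\dots,\tau_a\in\tau\mathcal G_m$. Remove the first member using the claim for the coset $\tau_1\mathcal G_{m+1}$. All the steps used are based in $\tau\mathcal G_m$. By the second property, the descendants of the $l$-th member multiply, but their types stay in $\tau_l\mathcal G_{m+1}$. Next remove all descendants of the second member using the claim for $m+1$, then those of the third, and so on. This proves the claim. The number of steps is bounded in terms of $a$, $\nu$ and the initial value of $m$, independently of the implied constants and of $\eta$.

Apply the claim with $m=0$ to each active feature in turn. The steps used for one feature only create boundedly many descendants, with types in $\mathcal G_0$, of the others. In the end, no descendant of an active feature remains.

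**Step 3: the next level.** The survivors are the maps $\Pi\circ T$, where $\Pi$ is inactive and $T\in\mathcal G_0$. The derivative of such a map at the origin is $(B+O(R_i^2))(I+O(\varepsilon))$. Its $K$-th singular value is therefore $O(\delta M_i^4+R_i^2)=O(\delta M_i^4)$.

In the coordinates $y$, the linear part of $T$ is $E_i(I+O(\varepsilon))E_i^{-1}=I+O(1/M_i)$, and the shift is $O(R_i)$. So the survivors are tame.

Passing to the coordinates of level $i+1$ multiplies the derivative by a contraction, which does not increase singular values. Since $M_i^4=M_{i+1}^{s+1}$, condition (7) holds at the next level. After level $i_*$, the same argument with $rI_D$ in place of $E_{i+1}$ shows that the $K$-th singular value of $r\nabla(\Pi\circ T)(0)$, in the coordinates $y$, is $O(\delta\lambda^\alpha)$.

This proves (ii). Indeed, the actual feature of $g$ differs from $\Pi$ by $O(\delta)$, which does not affect the applications of Lemma A.2(i).

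**Step 4: domains and spread.** In its own coordinates, each step moves the points of the unit cube by $O(\eta)$. In a composition, the steps of later levels act first, and their displacements are no larger when measured in the coordinates of an earlier level. Choose the constant $\eta$ small compared with the reciprocal of the number of steps. A point of $\frac12Z(r)$ then stays in $Z(R_i)$ under all steps of levels $i$ and later. This justifies each evaluation above and proves the domain assertion in (i).

By Lemma A.3(i) and (7),
$$
\mathrm{Leb}(W)\gtrsim(\delta/R_i)^{K-1}M_i^{-(s+1)}=\lambda^{-(K-1)}M_i^{-d}.
$$
The base $\tau$ of a step is determined by the earlier steps. For $t\ne0$, the map $v\mapsto\tau^{-1}H_t\tau(0)$ has derivative $t(I+O(\varepsilon))$ on the convex set $W$. It is therefore injective, with Jacobian bounded below. Since $\det E_i=M_i^dr^D$, the spread in the coordinates $y$ is $\gtrsim r^D\lambda^{-(K-1)}$. ∎
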